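\documentclass[11pt,a4paper]{article}
\usepackage{jheppub}
\usepackage{amsmath}

\def\bm#1{\boldsymbol{#1}}
\def\met{E_{T,\rm miss}}
\def\lsp{\tilde\chi^0_1}
\def\Br{{\rm Br}}
\def\GeV{\,{\rm GeV}}
\def\TeV{\,{\rm TeV}}

\title{Mixing-independent stop mass limits in flavourful supersymmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{Flavour mixing among up-type squarks dilutes the $t\bar t+\met$ signal of stop production. Crivellin, Haisch and Tunstall found $m_{\tilde t_1}>530\GeV$ for any $\tilde t_1\to c\lsp$ branching ratio, and ATLAS has since reached $800\GeV$ for equal top and charm branching ratios. We determine analytically how far the dilution can go. In particular, we prove a sum rule for $n$ arbitrarily mixed squarks. If branching ratios follow flavour content and the square root of the signal is convex in the squared mass, mixing reduces the signal at fixed stop mass parameter $M_{33}$ by at most a factor $n$, and this factor is optimal. Applying our bounds to LHC Run~II results for a light neutralino, we find $m_{\tilde t_1}>900\GeV$ for any division of the decays among top, charm and up quarks. We also find $M_{33}>1.07\TeV$ for any right-handed stop-scharm mixing, with phase-space effects and Higgs cascades included. Both numbers are conditional on a stated lower bound for the mass dependence of the experimental sensitivities, which we compare with published values but do not derive. The first also assumes Gaussian likelihoods without an excess.}

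\begin{document}
\maketitle
\flushbottom

\section{Introduction}
\label{sec:intro}

The largest radiative correction to the Higgs mass parameter comes from the top quark, and in supersymmetry it is cut off by the stops. A lower limit on the stop masses therefore translates into a minimal amount of fine-tuning. In the presence of flavour mixing, two masses have to be distinguished. The production rate at the LHC is dominated by the lightest eigenstate $\tilde t_1$. The tuning is instead controlled by the diagonal entry $M_{33}^2=(M_{\tilde u}^2)_{33}$ of the squark mass-squared matrix in the basis of diagonal up-quark Yukawa couplings~\cite{BGPPZ}.

Without mixing the two masses coincide, and CMS excludes $\tilde t_1\to t\lsp$ up to $1325\GeV$ if the lightest superpartner (LSP) $\lsp$ is massless~\cite{CMScomb}. Mixing in the right-handed sector is only weakly restricted by flavour observables. It opens the decay $\tilde t_1\to c\lsp$ and relaxes such limits~\cite{Bartl,BGPPZ,Agrawal}. Blanke {\it et al.}~\cite{BGPPZ} scanned the two masses and the angle of the stop-scharm system and found that even $M_{33}^2$ could be lowered, by up to 40\%. They anticipated that this gain would grow as the stop limits moved further ahead of the scharm limits.

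Crivellin, Haisch and Tunstall~\cite{CHT} showed that scharm searches close much of this loophole. From Run~I data they obtained $m_{\tilde t_1}>530\GeV$ at 95\% confidence level (CL) for $m_{\lsp}\lesssim100\GeV$ and any branching ratio (see also~\cite{BFGP}). Early Run~II results were recast in~\cite{Chakraborty}, where a search for the mixed final state $tc+\met$ was proposed. ATLAS has carried out such a search with $139\,{\rm fb}^{-1}$. It excludes masses up to $800\GeV$ for equal branching ratios~\cite{ATLAStc}, which is the strongest limit quoted for mixed decays that we are aware of. A companion analysis reaches $900\GeV$ for pure $\tilde t_1\to c\lsp$ decays~\cite{ATLAScc}. Both rely on charm tagging and consider a single squark, so they constrain $M_{33}$ only through $M_{33}\geq m_{\tilde t_1}$.

In this article we bound both masses by minimising the signal analytically over all flavour structures. Section~\ref{sec:comb} lists our inputs and assumptions and derives a limit on $m_{\tilde t_1}$ for arbitrary branching ratios. In Section~\ref{sec:sum} we prove a sum rule that relates the $t\bar t+\met$ signal of the whole spectrum to $M_{33}$. It is turned into mass limits for two and three right-handed squarks in Section~\ref{sec:RR}, and we conclude in Section~\ref{sec:concl}. Appendices~\ref{app:stat} and~\ref{app:widths} contain the statistical argument and the estimates of the decay widths. We work throughout in the region $m_{\tilde t_1}-m_{\lsp}>m_t$. No events have been simulated, and every result can be reproduced by hand from the quoted inputs.

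\section{Search combination for arbitrary branching ratios}
\label{sec:comb}

We first consider one squark $\tilde t_1$ that is pair-produced through QCD, with the gluino decoupled, and decays promptly to an up-type quark and the LSP. We write
\begin{equation}
\Br=\Br(\tilde t_1\to c\lsp)+\Br(\tilde t_1\to u\lsp)=1-\Br(\tilde t_1\to t\lsp)\,.
\end{equation}
Numerical statements refer to $m_{\lsp}\leq100\GeV$ and to squark masses above the $530\GeV$ limit of~\cite{CHT}. We use two results based on the full Run~II data set:
\begin{enumerate}
\item[$a$)] $t\bar t+\met$~\cite{CMScomb}: This CMS combination of zero-, one- and two-lepton searches excludes a stop with $\Br=0$ up to $M_a=1325\GeV$ for a massless LSP.

\item[$b$)] $\text{jets}+\met$~\cite{ATLASjets}: This ATLAS search excludes a single light-flavour squark up to $M_b=1210\GeV$ for a massless LSP. Its signal regions involve no flavour tagging, so it covers up and charm quarks alike.
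\end{enumerate}
The two results come from different experiments and have no events in common.

For a search $s=a,b$, let $r_s$ be the predicted signal divided by its observed 95\%~CL upper limit, so that $r_s\geq1$ means exclusion. Let $f_s(m)$ be the value of $r_s$ for one squark of mass $m$ that always decays in the mode targeted by $s$. By definition $f_s(M_s)=1$. Our numerical limits rest on the following assumptions.
\begin{enumerate}
\item[A1)] Each search acts as one event count, possibly with fixed non-negative weights, so that different contributions to $r_s$ add. The simplified-model efficiencies apply, i.e.~top polarisation and the difference between up and charm jets are neglected.

\item[A2)] Below the published mass limits the sensitivities satisfy
\begin{equation}\label{eq:A2}
\begin{aligned}
f_a(m)&\geq\min\left\{(M_a/m)^4,\,12\right\} &&\text{for}\quad 530\GeV\leq m\leq M_a\,,\\
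f_b(m)&\geq2 &&\text{for}\quad 530\GeV\leq m\leq900\GeV\,.
\end{aligned}
\end{equation}
Nothing is assumed at higher masses.

\item[A3)] The two likelihoods are independent and Gaussian, and neither observed limit is weaker than the median expected one.
\end{enumerate}
Assumption A3 is needed only where the searches are combined statistically. It relaxes the assumption of a vanishing best-fit signal made in~\cite{BGPPZ}.

We use only numbers that appear in print and have not evaluated the collaborations' digitised limit maps. Assumption A2 stands in for these maps, and two comparisons support it.

The first uses the fact that a scalar leptoquark decaying to a quark and a neutrino has the kinematics of a squark with a massless LSP. According to Table~II of~\cite{Angelescu}, halving the branching ratio, and hence quartering the signal, lowers the ATLAS $t\bar t\nu\bar\nu$ limit of $1.24\TeV$~\cite{ATLASstop} to $0.9\TeV$. It lowers the CMS $jj\nu\bar\nu$ limit of $0.98\TeV$~\cite{CMSLQ} to $0.6\TeV$. Writing $f\propto m^{-k}$ and allowing $\pm50\GeV$ for rounding, these values correspond to
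\begin{equation}\label{eq:slopes}
k_{t\bar t}=4.3^{+0.9}_{-0.6}\,,\qquad k_{jj}=2.8^{+0.6}_{-0.4}\,.
\end{equation}
Assumption A2 requires the exponents $4$ and $2.35$, and no further growth at low masses.

The second comparison concerns efficiencies. The stop cross section~\cite{NNLL} drops by a factor of about $13$ between $950\GeV$ and $M_a$, whereas A2 asks only for $f_a(950\GeV)\geq3.8$. The efficiency at $950\GeV$ may thus be as small as 29\% of that at $M_a$. For $(m_{\tilde t_1},m_{\lsp})=(950,100)\GeV$, CMS reports $181.6$ signal events with at least four jets and two $b$-tags when $H_T$ and $H_T^{\rm miss}$ exceed $300\GeV$. Of these, $81.9$ or 45\% remain when both thresholds are raised to $600\GeV$~\cite{CMSincl}, which is comparable to the hard $\met$ cuts of the all-hadronic stop search~\cite{CMS0L}. Both comparisons involve analyses related to $a$ and $b$ rather than $a$ and $b$ themselves. They are evidence for A2 and not a proof of it.

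By A1, dropping part of the signal is conservative. We keep only the decay configuration for which each search was designed,
\begin{equation}\label{eq:rab}
r_a\geq(1-\Br)^2f_a\,,\qquad r_b\geq\Br^2f_b\,.
\end{equation}
A point that escapes both searches has $1-\Br<f_a^{-1/2}$ and $\Br<f_b^{-1/2}$. Adding these inequalities shows that every branching ratio is excluded by one of the searches if
\begin{equation}\label{eq:crit1}
f_a^{-1/2}+f_b^{-1/2}\leq1\,.
\end{equation}
This is the closed form of what~\cite{CHT} calls the naive combination. Since $12^{-1/2}+2^{-1/2}=0.996$, assumptions A1 and A2 imply
\begin{equation}\label{eq:m0}
m_{\tilde t_1}>m_0=12^{-1/4}M_a\simeq712\GeV\,.
\end{equation}
We will need this intermediate result in Section~\ref{sec:RR}.

At the least favourable branching ratio both searches are close to an exclusion, so this is where a statistical combination gains most. We show in Appendix~\ref{app:stat} that, under A3, a point is excluded at more than 95\%~CL if the squares of the right-hand sides in (\ref{eq:rab}) add up to at least one. With $B_a=1-\Br$ and $B_b=\Br$, H\"older's inequality gives
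\begin{equation}
1=\sum_s\big(B_sf_s^{1/2}\big)\,f_s^{-1/2}\leq\Big(\sum_sB_s^4f_s^2\Big)^{1/4}\Big(\sum_sf_s^{-2/3}\Big)^{3/4}\,,
\end{equation}
with equality for $B_s\propto f_s^{-2/3}$. The condition $\sum_sB_s^4f_s^2\geq1$ therefore holds for all branching ratios if and only if
\begin{equation}\label{eq:crit2}
f_a^{-2/3}+f_b^{-2/3}\leq1\,.
\end{equation}
For $m_{\tilde t_1}\leq900\GeV$, assumption A2 gives $f_a\geq4.69$ and $f_b\geq2$. The left-hand side of~(\ref{eq:crit2}) is then at most $0.357+0.630=0.987$. We conclude that under A1--A3
\begin{equation}\label{eq:limit1}
m_{\tilde t_1}>900\GeV
\end{equation}
for any branching ratios to $t\lsp$, $c\lsp$ and $u\lsp$. The least favourable value is $\Br\simeq0.64$. At $900\GeV$ the production cross section is about $14.5\,{\rm fb}$, so the requirement A2 at this mass amounts to upper limits of about $3\,{\rm fb}$ from search $a$ and $7\,{\rm fb}$ from search $b$.

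Table~\ref{tab:k} shows how the limit responds if A2 is replaced by power laws. The combined limit stays above $800\GeV$ even for exponents well below the ranges in (\ref{eq:slopes}).

\begin{table}[t]
\centering
\begin{tabular}{lcccc}
\hline
$(k_a,k_b)$ & $(3,2)$ & $(3.7,2.4)$ & $(4.3,2.8)$ & $(5.2,3.4)$\\
\hline
single search, (\ref{eq:crit1}) & 720 & 790 & 850 & 910\\
combination, (\ref{eq:crit2}) & 830 & 890 & 940 & 990\\
\hline
\end{tabular}
\caption{\label{tab:k} Lower limits on $m_{\tilde t_1}$ in GeV, valid for all branching ratios, if $f_s=(M_s/m)^{k_s}$. Values are rounded down. The last three columns span the ranges in (\ref{eq:slopes}).}
\end{table}

\section{Sum rule for the $\bm{t\bar t+\met}$ signal}
\label{sec:sum}

So far we have ignored the heavier squarks. By unitarity, however, the top flavour that mixing removes from $\tilde t_1$ reappears in these states. If they are light they add to the signal, and if they are heavy they raise $M_{33}$.

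To quantify this, let $M_{\tilde u}^2$ be any positive Hermitian $n\times n$ matrix, with eigenstates $\tilde u_i$ of masses $m_1<\ldots<m_n$ and $\tilde u_1=\tilde t_1$. Let $w_i$ be the squared modulus of the top-flavour component of $\tilde u_i$. Then
\begin{equation}\label{eq:unitarity}
w_i\geq0\,,\qquad\sum_iw_i=1\,,\qquad\sum_iw_i\,m_i^2=M_{33}^2\,.
\end{equation}
We take the mass splittings to be large compared with the widths, which for the decays to a bino considered below are about $0.2\%$ of the masses. The eigenstates are then produced incoherently, and with $B_i=\Br(\tilde u_i\to t\lsp)$ assumption A1 gives
\begin{equation}\label{eq:rsum}
r_a\geq\sum_iB_i^2\,f_a(m_i)\,.
\end{equation}
For $n=2$ and $B_i=w_i$, the rate (\ref{eq:rsum}) and the average mass in (\ref{eq:unitarity}) were studied numerically in~\cite{BGPPZ}.

Suppose that $B_i\geq\beta(m_i)\,w_i$, where $\beta$ accounts for phase space and competing decays. Let $g$ be any convex function on an interval containing all $m_i^2$ such that $0\leq g(m^2)\leq\beta(m)\sqrt{f_a(m)}$. Then, for all masses, mixing angles and phases,
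\begin{equation}\label{eq:sumrule}
r_a\geq\frac1n\left[g(M_{33}^2)\right]^2 .
\end{equation}
To prove this, we apply the Cauchy--Schwarz inequality to (\ref{eq:rsum}), followed by Jensen's inequality with the weights $w_i$:
\begin{equation}
r_a\geq\sum_i\left[w_i\,g(m_i^2)\right]^2\geq\frac1n\Big[\sum_iw_i\,g(m_i^2)\Big]^2\geq\frac1n\Big[g\Big(\sum_iw_im_i^2\Big)\Big]^2 .
\end{equation}
Neither A2 nor A3 has been used. The sum rule holds for any counting search, at any collider energy and for any LSP mass.

Its content is clearest when $B_i=w_i$ and $\sqrt{f_a}$ is itself convex in $m^2$, as is the case for every falling power or exponential of $m$. One then has
\begin{equation}\label{eq:simple}
r_a\geq\frac{f_a(M_{33})}{n}\,.
\end{equation}
The limit on $M_{33}$ for arbitrary mixing can thus be read off from the ordinary stop search, as the mass at which it excludes a fraction $1/n$ of the nominal cross section.

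The constant in (\ref{eq:simple}) is optimal. Any unit vector can be completed to a unitary matrix, so $w_i=1/n$ is allowed. If the masses are then brought close together, the right-hand side of (\ref{eq:rsum}) tends to $f_a(M_{33})/n$. For a search that sees only $t\bar t+\met$, the most efficient way to hide a stop is therefore to share it equally among nearly degenerate states. A hierarchical spectrum cannot do better.

For $f_a=(M_a/m)^k$, the tuning parameter $\xi$ introduced in~\cite{BGPPZ} obeys
\begin{equation}\label{eq:xi}
\xi=\frac{M_{33}^2}{M_a^2}\geq n^{-2/k}
\end{equation}
at every allowed point. Stop-scharm mixing then lowers the limit on $M_{33}$ by at most 21\%, 16\% and 9\% for $k=3$, $4$ and $8$, respectively. The last value corresponds roughly to a mass-independent efficiency at $13\TeV$. Notice that (\ref{eq:xi}) involves no scharm search. The gain in naturalness is hence capped, however far the scharm limits lag behind. This does not conflict with the values $\xi\simeq0.6$ found in~\cite{BGPPZ}, since the sensitivity used there is not a power law and even rises with the mass near $380\GeV$.

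\section{Exclusion limits for general right-handed mass matrices}
\label{sec:RR}

We now specialise to $n=2$ or $3$ right-handed up-type squarks and a bino LSP. All other superpartners and the heavy Higgs bosons are decoupled, and left-right mixing is neglected. For $n=2$ this is the model of~\cite{CHT}, with both eigenstates kept and with $(M_{\tilde u})_{22}$ and $\delta^u_{RR}$ left free.

We include all tree-level two-body decays. Two effects make $B_i$ smaller than $w_i$. The top channel has less phase space, and a heavier squark can decay through $\tilde u_i\to\tilde u_jh$. Events containing such a cascade are discarded. In Appendix~\ref{app:widths} we show that, if $m_1>m_0$ and $m_i\leq M_a$,
\begin{equation}\label{eq:X}
B_i=w_i\,\frac{m_i^2}{X_i}\,,\qquad m_i^2\leq X_i\leq m_i^2+\delta\,(1-w_i)+\kappa\,w_i\sum_{j<i}w_j\,,
\end{equation}
where $\delta=0.074\TeV^2$ and $\kappa=0.395\TeV^2$.

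We will need the weighted sum of the corrections in (\ref{eq:X}). For the first one, $\sum_iw_i(1-w_i)\leq1-1/n$. For the second, $\sum_{j<i}w_i^2w_j=w_2^2(1-w_2)\leq4/27$ if $n=2$. If $n=3$, we set $p=w_1+w_2$ and obtain
\begin{equation}
\sum_{j<i}w_i^2w_j\leq p\,(1-p)^2+\frac{4}{27}\,p^3<0.155\,,
\end{equation}
because the maximum on $[0,1]$ lies at $p=(18-3\sqrt5)/31$. Altogether
\begin{equation}\label{eq:Delta}
\delta\sum_iw_i(1-w_i)+\kappa\sum_{j<i}w_i^2w_j<\Delta_n\,,\qquad\Delta_2=0.096\TeV^2\,,\quad\Delta_3=0.111\TeV^2\,.
\end{equation}

Under A1 and A2, every spectrum that is not excluded satisfies
\begin{equation}\label{eq:master}
M_{33}^2>\frac{M_a^2}{\sqrt n}-\Delta_n\,.
\end{equation}
To see this, recall from (\ref{eq:m0}) that all masses exceed $m_0$. Hence $f_a(m_i)\geq(M_a/m_i)^4$ for every state with $m_i\leq M_a$. Let there be $\ell$ such states, with total top content $W=\sum_{i\leq\ell}w_i$. If $W=0$, then $M_{33}>M_a$ and there is nothing to prove. Otherwise, inserting (\ref{eq:X}) into (\ref{eq:rsum}) and using the Cauchy--Schwarz inequality twice gives
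\begin{equation}\label{eq:chain}
1>\sqrt{r_a}\geq\frac{M_a^2}{\sqrt\ell}\sum_{i\leq\ell}\frac{w_i}{X_i}\geq\frac{M_a^2}{\sqrt\ell}\,\frac{W^2}{\sum_{i\leq\ell}w_iX_i}\,.
\end{equation}
By (\ref{eq:Delta}) the last denominator is smaller than $\sum_{i\leq\ell}w_im_i^2+\Delta_n$. The remaining states contribute at least $(1-W)M_a^2$ to $M_{33}^2$, so that
\begin{equation}
M_{33}^2>M_a^2\left(\frac{W^2}{\sqrt\ell}+1-W\right)-\Delta_n\,.
\end{equation}
If $\ell=n$, then $W=1$ and the bracket equals $1/\sqrt n$. If $\ell<n$, minimising over $W$ shows that the bracket is at least $1-\sqrt{n-1}/4$. This equals $0.750$ for $n=2$ and $0.646$ for $n=3$, and exceeds $1/\sqrt n$ in both cases. The proof of (\ref{eq:master}) is complete.

Inserting $M_a=1325\GeV$, we arrive at
\begin{equation}\label{eq:limit2}
M_{33}>\begin{cases}1.07\TeV & \text{for any $\tilde t_R$--$\tilde c_R$ or $\tilde t_R$--$\tilde u_R$ mixing}\,,\\[1mm] 0.95\TeV & \text{for any $\tilde t_R$--$\tilde c_R$--$\tilde u_R$ mixing}\,.\end{cases}
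\end{equation}
These limits require neither A3 nor any input from flavour observables. Little has been lost in the estimates. If (\ref{eq:A2}) and (\ref{eq:rsum}) hold with equality, two maximally mixed and nearly degenerate squarks escape search $a$ above about $1.10\TeV$.

The same formulas bound the physical mass when the lighter of two squarks is mostly a stop, i.e.~for $(M_{\tilde u})_{33}\leq(M_{\tilde u})_{22}$ or equivalently $w_1\geq1/2$. Keeping only $i=1$ in (\ref{eq:rsum}), an allowed point must have $m_1^2+\delta(1-w_1)>w_1M_a^2$. It follows that
\begin{equation}\label{eq:limit3}
m_{\tilde t_1}>\sqrt{(M_a^2-\delta)/2}>915\GeV
\end{equation}
for all mixing angles up to and including the maximal one, again without A3.

We finally comment on the additivity in A1. In a search with many bins, squarks of different masses populate somewhat different bins, and their separately optimised sensitivities add less than linearly. In the extreme case of disjoint bins they add in quadrature, so that (\ref{eq:rsum}) becomes $r_a^2\geq\sum_iB_i^4f_a^2(m_i)$. H\"older's inequality then gives (\ref{eq:chain}) with $\sqrt\ell$ replaced by $\ell^{3/4}$. For $n=2$ the rest of the argument goes through and yields $M_{33}^2>2^{-3/4}M_a^2-\Delta_2$, or $M_{33}>0.97\TeV$.

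\section{Conclusions and outlook}
\label{sec:concl}

We have studied how much of the LHC stop limit survives the least favourable flavour structure. Our main analytic result is the sum rule (\ref{eq:sumrule}). Under the conditions given in Section~\ref{sec:sum}, it shows that mixing among $n$ squarks costs at most a factor $n$ in the $t\bar t+\met$ signal at fixed $M_{33}$, and that this factor is optimal. The observation of~\cite{CHT} that mixing has only a limited effect thus extends to arbitrary mass matrices and to the mass parameter that governs fine-tuning.

For a light LSP we have obtained $m_{\tilde t_1}>900\GeV$ for all branching ratios to top, charm and up quarks. This should be compared with $530\GeV$ in~\cite{CHT} and with $800\GeV$ at equal top and charm branching ratios in~\cite{ATLAStc}. For any right-handed stop-scharm mixing we have furthermore found $M_{33}>1.07\TeV$. These numbers do not have the status of experimental exclusions. Both depend on A1 and on the mass dependence A2, which we have only compared with related searches, and the first also depends on A3. We have not improved the limits of~\cite{CHT} for $m_{\tilde t_1}-m_{\lsp}<m_t$.

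Assumption A2 can be removed without new simulations, because (\ref{eq:crit1}), (\ref{eq:crit2}) and (\ref{eq:sumrule}) need only the results of the flavour-conserving searches as input. Evaluating them on the full limit and efficiency maps would also cover heavier LSPs. The $tc+\met$ events that we have discarded make up almost half of the signal at the least favourable points, so including them should strengthen the limits further. For future stop searches, it would be useful to quote the contours at one half and one third of the nominal cross section. Up to the corrections discussed in Section~\ref{sec:RR}, these are the limits on $M_{33}$ for arbitrary mixing among two and three generations.

\appendix

\section{Statistical combination}
\label{app:stat}

Under A3, search $s$ measures a variable $z_s$ that is normally distributed with unit variance. Its mean is the signal in units of the total uncertainty, and its observed value is $z_s=-t_s\leq0$. Let $Q$ be the upper tail probability of the standard normal distribution and define $q_0\simeq3.84$ by $2Q(\sqrt{q_0})=0.05$. The ${\rm CL}_s$ limit~\cite{Read} $u_s$ on the signal is fixed by
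\begin{equation}\label{eq:cls}
\frac{Q(u_s+t_s)}{Q(t_s)}=0.05\,.
\end{equation}

The function $F(q)=2Q(\sqrt q)=\int_0^\infty dv\,[2\pi(q+v)]^{-1/2}e^{-(q+v)/2}$ is an integral of log-convex functions of $q$ and is therefore log-convex. Since $F(0)=1$, this implies $F(q+q')\geq F(q)F(q')$. Equation (\ref{eq:cls}) then gives
\begin{equation}
0.05=\frac{F(t_s^2+u_s^2+2u_st_s)}{F(t_s^2)}\geq F(u_s^2+2u_st_s)\,,
\end{equation}
and hence $u_s^2+2u_st_s\geq q_0$, whatever the size of the deficit $t_s$.

Let $\mu_s$ be the part of the signal retained in (\ref{eq:rab}), and let $\bar r_s=\mu_s/u_s$ be the corresponding right-hand side. As test statistic we use the $\chi^2$ difference with respect to the background hypothesis,
\begin{equation}
D=\sum_s\left[(z_s-\mu_s)^2-z_s^2\right]=\sum_s\left(\mu_s^2-2\mu_sz_s\right).
\end{equation}
Its observed value satisfies
\begin{equation}
D_{\rm obs}=\sum_s\left(\bar r_s^2u_s^2+2\bar r_su_st_s\right)\geq q_0\sum_s\min\{\bar r_s^2,1\}\,,
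\end{equation}
so that $\bar r_a^2+\bar r_b^2\geq1$ implies $D_{\rm obs}\geq q_0$.

If the signal hypothesis is true, the mean of $z_s$ is at least $\mu_s$, because the discarded events can only add to it. With $S^2=\sum_s\mu_s^2$, the variable $D$ is then normal with mean at most $-S^2$ and standard deviation $2S$. Therefore
\begin{equation}
P(D\geq q_0)\leq Q\left(\frac{q_0+S^2}{2S}\right)\leq Q(\sqrt{q_0})=0.025\,.
\end{equation}
A point with $\bar r_a^2+\bar r_b^2\geq1$ is thus rejected at more than 95\%~CL, as claimed in Section~\ref{sec:comb}.

\section{Squark decay widths}
\label{app:widths}

Right-handed up-type squarks couple to the bino with the universal strength $2\sqrt2g'/3$. Neglecting the light-quark masses, their only non-universal coupling to the Higgs boson is $(2m_t^2/v)\,h\,|\tilde t_R|^2$, with $v=246\GeV$. Set $x=m_i^2$, $y=m_{\lsp}^2$ and $\tau=m_t^2$, and let $\lambda$ be the K\"all\'en function. In units of $(8g'^2/9)(x-y)^2/(16\pi m_i^3)$, the widths of $\tilde u_i$ into light quarks, top quarks and lighter squarks are $1-w_i$, $\rho_iw_i$ and $h_i$, where
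\begin{equation}
\rho_i=\frac{(x-\tau-y)\,\lambda^{1/2}(x,\tau,y)}{(x-y)^2}\leq1\,,\qquad
h_i=C\,w_i\sum_{j}w_j\,\frac{\lambda^{1/2}(x,m_j^2,m_h^2)}{(x-y)^2}\,.
\end{equation}
The sum runs over the open channels, and $C=9m_t^4/(2g'^2v^2)$. The branching ratio $B_i=\rho_iw_i/(1-w_i+\rho_iw_i+h_i)$ takes the form (\ref{eq:X}) with
\begin{equation}\label{eq:Xexact}
X_i=x+x\left(\frac1{\rho_i}-1\right)(1-w_i)+\frac{x\,h_i}{\rho_i}\,.
\end{equation}

From here on squared masses are given in ${\rm TeV}^2$. In the range of interest $0.5\leq m_j^2\leq x\leq1.756$, $y\leq0.01$ and $\tau\leq0.03$, and $g'\geq0.357$ gives $C<0.526$. Since $x-\tau-y\geq\lambda^{1/2}(x,\tau,y)$, we have
\begin{equation}\label{eq:rho}
\rho_i\geq\frac{\lambda(x,\tau,y)}{(x-y)^2}\geq1-\zeta\,,\qquad\zeta=\frac{2\tau(x+y)}{(x-y)^2}\,.
\end{equation}
Both $\zeta$ and $x\zeta$ decrease with $x$ and increase with $y$ and $\tau$, so $\zeta<0.128$ and $x\zeta<0.0638$. This yields
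\begin{equation}
x\left(\frac1{\rho_i}-1\right)\leq\frac{x\zeta}{1-\zeta}<0.074=\delta\,.
\end{equation}

For the cascade term we use $\lambda^{1/2}(x,m_j^2,m_h^2)\leq x-m_j^2\leq x-0.5$. From (\ref{eq:rho}) we also have $(x-y)^2\rho_i\geq x^2-0.08x-0.0006\geq x\,(x-0.082)$. Consequently
\begin{equation}
\frac{x\,h_i}{\rho_i}\leq C\,\frac{x-0.5}{x-0.082}\;w_i\sum_{j<i}w_j\leq0.395\;w_i\sum_{j<i}w_j\,,
\end{equation}
where the fraction is largest at $x=1.756$. Inserting the last two estimates into (\ref{eq:Xexact}) establishes (\ref{eq:X}).

\end{document}
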